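\documentclass[10pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand\BR{\mathbb{R}}
\newcommand\cH{\mathscr{H}}
\newcommand\cL{\mathscr{L}}
\newcommand\cP{\mathscr{P}}
\newcommand\cR{\mathscr{R}}
\newcommand\ghu{\mathfrak{h}^1(N)}
\newcommand\ghuR{\mathfrak{h}^1_{\cR_\tau}(N)}
\newcommand\Nabla{\boldsymbol{\nabla}}
\newcommand\DDelta{\boldsymbol{\Delta}}
\newcommand\e{\mathrm{e}}
\newcommand\vep{\varepsilon}
\newcommand\wrt{\,\mathrm{d}}
\newcommand\One{\mathbf{1}}
\newcommand\norm[2]{\Vert #1\Vert_{#2}}
\DeclareMathOperator{\Ric}{Ric}
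\DeclareMathOperator{\diver}{div}

\begin{document}

\title[Local Hardy spaces and the Riesz transform]{A short proof of the Riesz transform characterisation of local Hardy spaces on Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{42B30, 42B35, 58J35}

\keywords{Local Hardy space, local Riesz transform, Ricci curvature, subharmonic function, atomic decomposition.}

\begin{abstract}
Meda and Veronelli showed that, on a complete noncompact manifold $N$ with Ricci curvature bounded from below and positive injectivity radius, the atomic local Hardy space $\mathfrak h^1(N)$ consists of the integrable functions $f$ for which $\nabla(\tau-\Delta)^{-1/2}f$ is integrable, provided that $\tau$ is large. We give a short proof of this theorem that relies on no previous result about Hardy spaces. It covers every $\tau>0$ and requires no assumption on the injectivity radius.
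\end{abstract}

\maketitle

\section{Introduction} \label{s: Introduction}

An integrable function on $\BR^n$ has integrable Riesz transforms exactly when it is a sum of atoms with summable coefficients. This basic fact about the Hardy space $H^1(\BR^n)$ is the outcome of the work of E.M.~Stein and G.~Weiss \cite{SW}, C.~Fefferman and Stein \cite{FS}, R.R.~Coifman \cite{Coi} and R.~Latter \cite{La}. D.~Goldberg \cite{G} found a local version of it, in which atoms of unit size need not have integral zero. Goldberg's space was carried over to manifolds by M.~Taylor \cite{T}, and to locally doubling metric measure spaces by S.~Meda and S.~Volpi \cite{MVo}.

Let $N$ be a complete connected Riemannian manifold with Ricci curvature bounded from below, and let $\ghu$ be its atomic local Hardy space (Definition~\ref{d: Goldberg}). Write $\cL=-\Delta$ for the nonnegative Laplace--Beltrami operator. For $\tau>0$ put $\cL_\tau:=\tau+\cL$, $\cR_\tau:=\nabla\cL_\tau^{-1/2}$ and
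\begin{equation} \label{f: Riesz space}
\ghuR:=\big\{f\in L^1(N): |\cR_\tau f|\in L^1(N)\big\},
\qquad
\norm{f}{\ghuR}:=\norm{f}{1}+\norm{\cR_\tau f}{1}.
\end{equation}
The inclusion $\ghu\subseteq\ghuR$ for large $\tau$ goes back to E.~Russ \cite{Ru}; see also \cite{MVo}. The converse is much harder. Meda and G.~Veronelli \cite[Theorem~7.9]{MVe} proved it for large $\tau$ when $N$ is noncompact and has positive injectivity radius. Starting from their theorem, A.~Martini, Meda, M.~Vallarino and Veronelli \cite[Section~2]{MaMVV} later removed the restriction on $\tau$.

The purpose of this note is to give a short proof of the equality $\ghuR=\ghu$ (Theorem~\ref{t: main}). The proof makes no use of the injectivity radius, so that this hypothesis may be dropped.

The argument of \cite{MVe}, like ours, descends from the discovery of Stein and Weiss that $|\nabla u|^q$ is subharmonic when $u$ is harmonic in Euclidean space and $q$ is slightly less than $1$. Negative curvature spoils this property by a term of order zero. Following M.~Dindo\v s \cite{Di}, Meda and Veronelli correct the defect with the Green operator of a thin slice $N\times(0,2\sigma)$. They must then estimate the Poisson operator of the slice and the powers of its Green operator, and localise the kernel of $\cR_\tau$. To reach the atoms they invoke the maximal characterisation of $\ghu$ due to Martini, Meda and Vallarino \cite{MaMV}, which in turn rests on harmonic coordinates and on a theorem of A.~Uchiyama \cite{U}.

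We replace all of this by two observations. The first is that no correction is needed if we give up harmonicity and set $u(\cdot,t):=\e^{-t\sqrt{\cL_\tau}}\cL_\tau^{-1/2}f$. Then $(\Delta+\partial_t^2)u=\tau u$, and for large $\tau$ the right hand side absorbs the curvature term in Bochner's formula. As a result, the power $n/(n+1)$ of
$$
W:=\big(|\nabla u|^2+|\partial_tu|^2+\tau u^2\big)^{1/2}
$$
is subharmonic on the whole of $N\times(0,\infty)$, where $n=\dim N$. The boundary values of $\nabla u$ and $\partial_t u$ are precisely $\cR_\tau f$ and $-f$, so the classical argument shows that the nontangential maximal function of $W$ is integrable. The second observation is that $f$ is the boundary flux of a divergence-free vector field dominated by $W$. Integrating the horizontal part of this field between the tents over consecutive level sets of its maximal function produces the atoms directly.

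Both steps have antecedents besides those already named. D.~Bakry used a translation of $\cL$ to offset negative curvature in the $L^p$ theory of Riesz transforms \cite{Ba1}, and studied the Stein--Weiss subharmonicity property for diffusions on manifolds \cite{Ba2}. The cut-off argument in Lemma~\ref{l: maximum principle} is that of S.-T.~Yau's $L^p$ Liouville theorem \cite{Y}. The idea of extracting atoms from the regions between tents is due to A.P.~Calder\'on \cite{Ca} and J.M.~Wilson \cite{W}. For normal traces of Euclidean vector fields in Hardy spaces, see \cite[Chapter~10]{MMM}.

Section~\ref{s: Background} lists the classical results that we quote. The two steps above occupy Sections~\ref{s: Maximal} and~\ref{s: Atomic}. In Section~\ref{s: Riesz} we combine them and, for completeness, include the standard proof of the easy inclusion.

The letters $C$ and $c$ stand for positive constants whose value may change at each occurrence. They depend only on $n$, on the curvature bound and on the translation parameters. We write $p'=p/(p-1)$ and $y_+=\max(y,0)$.

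\section{Background material} \label{s: Background}

\subsection{Standing assumptions}
From now on $N$ is a complete connected Riemannian manifold of dimension $n$ with $\Ric_N\geq-\kappa^2$, where $\kappa\geq0$. Its distance and measure are $d$ and $\nu$, and $\norm{\cdot}{p}$ is the $L^p$ norm of functions or vector fields on $N$. All our operators are real, so we may and do restrict attention to real-valued functions. We put $N_+:=N\times(0,\infty)$, and write $\Nabla=(\nabla,\partial_t)$ and $\DDelta=\Delta+\partial_t^2$. The product $N\times\BR$ satisfies the same curvature bound as $N$.

The heat semigroup $\cH_s:=\e^{-s\cL}$ has a positive symmetric kernel $h_s$, and is contractive and strongly continuous on $L^p(N)$ for $1\leq p<\infty$. The same contractivity and continuity hold for the Poisson semigroups
\begin{equation} \label{f: subordination}
\cP_t^\tau:=\e^{-t\sqrt{\cL_\tau}}=\int_0^\infty k_t(s)\,\e^{-\tau s}\,\cH_s\wrt s,
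\qquad
k_t(s):=\frac{t\,\e^{-t^2/(4s)}}{2\sqrt{\pi}\,s^{3/2}},
\end{equation}
where $\tau\geq0$. We abbreviate $\cP_t^0$ to $\cP_t$. For $\tau>0$ the operator
\begin{equation} \label{f: Bessel}
\cL_\tau^{-1/2}=\frac{1}{\sqrt\pi}\int_0^\infty s^{-1/2}\,\e^{-\tau s}\,\cH_s\wrt s
\end{equation}
is bounded on $L^1(N)$, and $\cR_\tau f$ in \eqref{f: Riesz space} is the distributional gradient of $\cL_\tau^{-1/2}f$. If $v\in L^p(N)$, $1\leq p<\infty$, then $u(\cdot,t):=\cP_t^\tau v$ is a distributional, hence smooth, solution of $\DDelta u=\tau u$ on $N_+$. If $f\in L^1(N)$, then $\partial_t\cP_t^\tau\cL_\tau^{-1/2}f=-\cP_t^\tau f$. Both facts follow from the spectral theorem and density.

We shall quote the following classical results.
\begin{enumerate}
\item[(i)] \emph{The Bishop--Gromov inequality}: for $x\in N$ and $0<r\leq R$,
\begin{equation} \label{f: doubling}
\nu\big(B_R(x)\big)\leq C\,(R/r)^n\,\e^{CR}\,\nu\big(B_r(x)\big).
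\end{equation}
\item[(ii)] \emph{Bakry's inequality} \cite{Ba1}: for $s>0$ and $v\in C_c^\infty(N)$,
\begin{equation} \label{f: Bakry}
|\nabla\cH_sv|\leq\e^{\kappa^2s}\,\cH_s|\nabla v|.
\end{equation}
It extends to all $v\in W^{1,1}(N)$, because $C_c^\infty(N)$ is dense in this space when $N$ is complete \cite[Theorem~2.7]{He}.
\item[(iii)] \emph{The Cheng--Yau estimate} \cite{CY}: a positive harmonic function $V$ on a ball of radius $r$ in $N\times\BR$ satisfies $|\Nabla\log V|\leq C(\kappa+1/r)$ at the centre. Hence, if $V\geq0$ is harmonic on $N_+$, then
\begin{equation} \label{f: Harnack}
V(y,t)\leq C\,V(x,t)\qquad\text{whenever } d(x,y)<t\leq1.
\end{equation}
\item[(iv)] \emph{Stein's maximal theorem} \cite[p.~73]{St}: for $1<p<\infty$ and $v\in L^p(N)$,
\begin{equation} \label{f: Stein}
\Big\Vert\sup_{t>0}|\cP_tv|\Big\Vert_p\leq C_p\norm{v}{p}.
\end{equation}
\item[(v)] \emph{The Gaussian gradient bound} \cite{LY,Da}: for $0<s\leq1$,
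$$
|\nabla_xh_s(x,y)|\leq C\,s^{-1/2}\,\nu\big(B_{\sqrt s}(x)\big)^{-1}\,\e^{-c\,d(x,y)^2/s}.
$$
By \eqref{f: doubling}, the ball may be centred at $y$ instead, after a change of the constants. Summing over annuli of width $\sqrt s$, we get for $0<s\leq 1$, $r\geq0$ and $y\in N$
\begin{equation} \label{f: gradient}
\int_{d(x,y)\geq r}\big(|\nabla_xh_s(x,y)|+|\nabla_yh_s(x,y)|\big)\wrt\nu(x)
\leq C\,s^{-1/2}\,\e^{-cr^2/s}.
\end{equation}
This is needed only in Proposition~\ref{p: easy}.
\end{enumerate}

\subsection{Atoms and Whitney partitions}
We adopt the definition of $\ghu$ used in \cite{MVo,MVe}.

\begin{definition} \label{d: Goldberg}
Let $a$ vanish outside a ball $B$ and satisfy $\norm{a}{2}\leq\nu(B)^{-1/2}$. We call $a$ a \emph{standard atom} if $B$ has radius at most $1$ and $\int_Na\wrt\nu=0$, and a \emph{global atom} if $B$ has radius $1$. The space $\ghu$ consists of the sums $f=\sum_j\lambda_ja_j$ of atoms of either kind with $\sum_j|\lambda_j|<\infty$. The norm of $f$ is the infimum of $\sum_j|\lambda_j|$ over these representations.
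\end{definition}

Atoms satisfy $\norm{a}{1}\leq1$, so that $\norm{f}{1}\leq\norm{f}{\ghu}$. The next lemma is the usual Whitney construction.

\begin{lemma} \label{l: Whitney}
Suppose that $\rho:N\to[0,1]$ is $1$-Lipschitz, and set $\Omega:=\{\rho>0\}$. There exist countably many balls $B_j$, with centres $x_j\in\Omega$ and radii $r_j=\rho(x_j)/2$, and Lipschitz functions $\phi_j\geq0$ vanishing outside $B_j$, such that
$$
\sum_j\phi_j=\One_\Omega,\qquad \sum_j\One_{B_j}\leq C\,\One_\Omega,\qquad \rho\,|\nabla\phi_j|\leq C.
$$
\end{lemma}

\begin{proof}
By Vitali's covering lemma we can choose the $x_j$ so that the balls $\frac1{10}B_j$ are disjoint and the balls $\frac12B_j$ cover $\Omega$. On $\overline{B_j}$ we have $r_j\leq\rho\leq3r_j$. If $x\in\Omega$ and $B_j$ meets $B_{\rho(x)/2}(x)$, then $\rho(x)/3\leq\rho(x_j)\leq3\rho(x)$. By disjointness and \eqref{f: doubling}, this happens for at most $C$ indices $j$. Put $\theta_j:=(1-d(\cdot,x_j)/r_j)_+$. Since $\sum_i\theta_i\geq1/2$ on $\Omega$, the functions $\phi_j:=\theta_j/\sum_i\theta_i$, extended by $0$ outside $\Omega$, have the stated properties.
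\end{proof}

\section{A maximal inequality} \label{s: Maximal}

In this section we assume that $\tau>0$ and $\tau\geq2\kappa^2$, and we fix
$$
q:=\frac{n}{n+1},\qquad p:=\frac1q.
$$
The nontangential maximal function of a continuous function or vector field $F$ on $N_+$ is
$$
F^*(x):=\sup\big\{|F(y,t)|:d(x,y)<t\leq1\big\}.
$$
It is lower semicontinuous, and $|F(x,t)|\leq F^*(x)$ for $0<t\leq1$.

\begin{lemma} \label{l: subharmonic}
Suppose that $\DDelta u=\tau u$ on $N_+$, and set $W:=\big(|\Nabla u|^2+\tau u^2\big)^{1/2}$. Then $\DDelta W^q\geq0$ on the set where $W>0$.
\end{lemma}

\begin{proof}
Let $S$ be the Hessian of $u$, with Hilbert--Schmidt norm $|S|$ and operator norm $\lambda$. The $n+1$ eigenvalues of $S$ and the number $-\tau u$ add up to $0$. Expressing an eigenvalue of modulus $\lambda$ in terms of the other $n+1$ numbers and using Schwarz's inequality, we find that $\lambda^2\leq(n+1)(|S|^2+\tau^2u^2-\lambda^2)$, that is,
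$$
|S|^2+\tau^2u^2\geq\frac{n+2}{n+1}\,\lambda^2.
$$
Next, $W\Nabla W=S\Nabla u+\tau u\Nabla u$. Hence $W|\Nabla W|\leq\lambda|\Nabla u|+(\sqrt\tau|\Nabla u|)(\sqrt\tau|u|)$, and Schwarz's inequality gives
$$
|\Nabla W|^2\leq\lambda^2+\tau|\Nabla u|^2.
$$
By Bochner's formula, $\frac12\DDelta|\Nabla u|^2\geq|S|^2+(\tau-\kappa^2)|\Nabla u|^2$, while $\frac12\DDelta u^2=|\Nabla u|^2+\tau u^2$. Since $2\tau-\kappa^2\geq\frac32\tau\geq\frac{n+2}{n+1}\tau$, we obtain
$$
W\DDelta W+|\Nabla W|^2
=\tfrac12\DDelta W^2
\geq|S|^2+\tau^2u^2+(2\tau-\kappa^2)|\Nabla u|^2
\geq\frac{n+2}{n+1}\,|\Nabla W|^2.
$$
Therefore $\DDelta W^q=qW^{q-2}\big(W\DDelta W-\frac1{n+1}|\Nabla W|^2\big)\geq0$.
\end{proof}

To compare $W^q$ with a Poisson integral we use the following maximum principle.

\begin{lemma} \label{l: maximum principle}
Suppose that $w$ is continuous on $N_+$, and that it is smooth and satisfies $\DDelta w\geq0$ on the set where $w>0$. If $\norm{w_+(\cdot,t)}{p}$ is bounded for $t>0$ and tends to $0$ as $t\to0$, then $w\leq0$.
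\end{lemma}

\begin{proof}
Fix $\delta>0$ and put $\Phi(y):=\int_\delta^{2\delta}(y-s)_+^p\wrt s$. Since $p>1$, the function $\Phi$ is $C^2$, convex and nondecreasing. It vanishes exactly on $(-\infty,\delta]$, it is at most $\delta y_+^p$, and $(\Phi')^2\leq p'\,\Phi\,\Phi''$ by Schwarz's inequality. Thus $\Phi(w)$ is $C^2$ on $N_+$, and $\DDelta\Phi(w)\geq\Phi''(w)|\nabla w|^2$, where terms containing $\Phi'(w)$ or $\Phi''(w)$ are understood to be $0$ on $\{w\leq\delta\}$.

Fix $o\in N$, let $\chi_R:=\min\big(1,(2-d(\cdot,o)/R)_+\big)$, and set
$$
m(t):=\int_N\Phi\big(w(\cdot,t)\big)\wrt\nu,
\qquad
m_R(t):=\int_N\chi_R^2\,\Phi\big(w(\cdot,t)\big)\wrt\nu.
$$
By assumption, $m$ is bounded and $m(0+)=0$. We write $\partial_t^2=\DDelta-\Delta$, integrate by parts on $N$ and complete the square:
$$
\begin{aligned}
m_R''
&\geq\int_N\Big(\chi_R^2\,\Phi''(w)\,|\nabla w|^2-2\chi_R\,|\nabla\chi_R|\,\Phi'(w)\,|\nabla w|\Big)\wrt\nu\\
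&\geq-p'\int_N|\nabla\chi_R|^2\,\Phi(w)\wrt\nu
\;\geq\;-\frac{p'}{R^2}\,\sup m.
\end{aligned}
$$
Hence $m$ is the pointwise limit, as $R\to\infty$, of the convex functions $m_R(t)+p't^2\sup m/(2R^2)$. A bounded convex function on $(0,\infty)$ is nonincreasing, so $m=0$. This means that $w\leq\delta$, and $\delta$ is arbitrary.
\end{proof}

\begin{theorem} \label{t: maximal}
Suppose that $f\in\ghuR$. Set $u(\cdot,t):=\cP_t^\tau\cL_\tau^{-1/2}f$, and define $W$ as in Lemma~\ref{l: subharmonic}. Then $\norm{W^*}{1}\leq C\norm{f}{\ghuR}$.
\end{theorem}

\begin{proof}
The function $v:=\cL_\tau^{-1/2}f$ belongs to $W^{1,1}(N)$, and $g:=|f|+|\nabla v|+\sqrt\tau\,|v|$ satisfies $\norm{g}{1}\leq2\norm{f}{\ghuR}$. By \eqref{f: subordination}, $|u(\cdot,t)|\leq\cP_t|v|$ and $|\partial_tu(\cdot,t)|=|\cP_t^\tau f|\leq\cP_t|f|$. Since $\tau\geq\kappa^2$, \eqref{f: subordination} and \eqref{f: Bakry} also give $|\nabla u(\cdot,t)|\leq\cP_t|\nabla v|$. Altogether,
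$$
W(\cdot,t)\leq\cP_tg.
$$
Now $g^q\in L^p(N)$, and $V(\cdot,t):=\cP_t(g^q)$ is nonnegative and harmonic on $N_+$. Put $w:=W^q-V$. Where $w>0$ we have $W>0$, so there $w$ is smooth and $\DDelta w\geq0$ by Lemma~\ref{l: subharmonic}. Moreover $\norm{w_+(\cdot,t)}{p}^p\leq\norm{\cP_tg}{1}\leq\norm{g}{1}$. Finally, the inequality $|a^q-b^q|\leq|a-b|^q$ for $a,b\geq0$ yields
$$
\norm{w_+(\cdot,t)}{p}\leq\norm{\cP_tg-g}{1}^q+\norm{g^q-\cP_t(g^q)}{p}\to0
\qquad\text{as }t\to0.
$$
By Lemma~\ref{l: maximum principle}, $W\leq V^p$. It follows from \eqref{f: Harnack} that $W^*\leq C\big(\sup_{t>0}\cP_t(g^q)\big)^p$, and then from \eqref{f: Stein} that $\norm{W^*}{1}\leq C\norm{g^q}{p}^p=C\norm{g}{1}$.
\end{proof}

\section{Atomic decomposition of boundary fluxes} \label{s: Atomic}

We write a vector field on $N_+$ as $X=(Y,\Theta)$, where $Y(\cdot,t)$ is a vector field on $N$ and $\Theta$ is the component along $\partial_t$. The symbol $\diver$ always denotes the divergence on $N$.

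\begin{theorem} \label{t: flux}
Suppose that $X=(Y,\Theta)$ is smooth on $N_+$, that $\diver Y+\partial_t\Theta=0$ and that $X^*\in L^1(N)$. If $\Theta(\cdot,t)\to f$ in $L^1(N)$ as $t\to0$, then $f\in\ghu$ and $\norm{f}{\ghu}\leq C\norm{X^*}{1}$.
\end{theorem}

\begin{proof}
Integrate the equation $\diver Y+\partial_t\Theta=0$ over $\vep<t<1$ and let $\vep\to0$. Since $|Y(\cdot,t)|\leq X^*$, we find that, in the sense of distributions,
\begin{equation} \label{f: flux}
f=\Theta(\cdot,1)+\diver\int_0^1Y(\cdot,t)\wrt t.
\end{equation}

The first summand is a sum of global atoms. Indeed, apply Lemma~\ref{l: Whitney} with $\rho=1$. The balls $B_j$ have radius $1/2$, so that $\sup_{B_j}|\Theta(\cdot,1)|\leq\inf_{B_j}X^*$. Thus $\phi_j\Theta(\cdot,1)$ is $\nu(2B_j)\inf_{B_j}X^*$ times a global atom, and by \eqref{f: doubling}
$$
\norm{\Theta(\cdot,1)}{\ghu}\leq C\sum_j\int_{B_j}X^*\wrt\nu\leq C\norm{X^*}{1}.
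$$

We turn to the second summand. For each integer $k$ consider the open set $\Omega_k:=\{X^*>2^k\}$ and the $1$-Lipschitz function $\rho_k:=\min\big(1,d(\cdot,N\setminus\Omega_k)\big)$, with $\rho_k=1$ if $\Omega_k=N$. Then $\rho_{k+1}\leq\rho_k$ and $\{\rho_k>0\}=\Omega_k$. If $\rho_k(x)<t\leq1$, then some point outside $\Omega_k$ lies at distance less than $t$ from $x$. Hence
\begin{equation} \label{f: above tent}
|X(x,t)|\leq2^k\qquad\text{whenever }\rho_k(x)<t\leq1.
\end{equation}
Define
$$
Y_k(x):=\int_{\rho_{k+1}(x)}^{\rho_k(x)}Y(x,t)\wrt t.
$$
If $X^*(x)<\infty$, then $\rho_k(x)=0$ for large $k$. Also, \eqref{f: above tent} shows that $X(x,t)=0$ when $\sup_k\rho_k(x)<t\leq1$. Therefore, almost everywhere,
\begin{equation} \label{f: sum}
\sum_kY_k=\int_0^1Y(\cdot,t)\wrt t
\qquad\text{and}\qquad
\sum_k|Y_k|\leq X^*.
\end{equation}

We \emph{claim} that the distribution $\diver Y_k$ is a bounded function, and that
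\begin{equation} \label{f: claim}
|Y_k|\leq2^{k+1}\rho_k,\qquad|\diver Y_k|\leq2^{k+3}.
\end{equation}
The first bound is immediate from \eqref{f: above tent}. For the second, fix $\vep\in(0,1)$ and put $\alpha:=\max(\rho_{k+1},\vep)$ and $\beta:=\max(\rho_k,\vep)$. The field $Y_k^\vep:=\int_\alpha^\beta Y(\cdot,t)\wrt t$ is locally Lipschitz. By the chain rule and the equation $\diver Y=-\partial_t\Theta$,
$$
\diver Y_k^\vep
=\big[\langle Y(\cdot,\beta),\nabla\beta\rangle-\Theta(\cdot,\beta)\big]
-\big[\langle Y(\cdot,\alpha),\nabla\alpha\rangle-\Theta(\cdot,\alpha)\big]
\qquad\text{a.e.}
$$
On the set $\{\alpha=\beta\}$ we have $\nabla\alpha=\nabla\beta$ almost everywhere, and the two brackets cancel. If $\alpha(x)<\beta(x)$, then $|X(x,t)|\leq2^{k+1}$ for $\alpha(x)<t\leq\beta(x)$ by \eqref{f: above tent}, and for $t=\alpha(x)$ by continuity. Each bracket is then at most $2^{k+2}$ in modulus. Thus $|\diver Y_k^\vep|\leq2^{k+3}$ almost everywhere. Since $|Y_k-Y_k^\vep|\leq2^{k+1}\vep$, the claim follows on letting $\vep\to0$.

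Now let $B_{k,j}$ and $\phi_{k,j}$ be given by Lemma~\ref{l: Whitney} with $\rho=\rho_k$, and set
$$
b_{k,j}:=\diver(\phi_{k,j}Y_k)=\phi_{k,j}\diver Y_k+\langle\nabla\phi_{k,j},Y_k\rangle.
$$
This function vanishes almost everywhere outside $B_{k,j}$. It has integral $0$, being the divergence of a compactly supported field, and $|b_{k,j}|\leq C\,2^k$ by \eqref{f: claim}. So $b_{k,j}$ is $C\,2^k\nu(B_{k,j})$ times a standard atom, and
$$
\sum_{k,j}2^k\,\nu(B_{k,j})\leq C\sum_k2^k\,\nu(\Omega_k)\leq C\norm{X^*}{1}.
$$
Finally, $Y_k$ vanishes outside $\Omega_k$. By \eqref{f: sum} and dominated convergence, $\sum_{k,j}\phi_{k,j}Y_k$ converges in $L^1$ to $\int_0^1Y(\cdot,t)\wrt t$. Hence the second summand in \eqref{f: flux} equals $\sum_{k,j}b_{k,j}$, which completes the proof.
\end{proof}

\section{The local Riesz transform} \label{s: Riesz}

Before proving the main theorem we record two facts that are known in the setting of \cite{MVe}; see \cite{Ru,MVo,MaMVV}. We give the standard argument, which needs only our standing assumptions.

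\begin{proposition} \label{p: easy}
For all $\tau,\tau'>0$ the following hold:
\begin{enumerate}
\item[(i)] $\norm{\cR_\tau f-\cR_{\tau'}f}{1}\leq C\norm{f}{1}$ for every $f\in L^1(N)$;
\item[(ii)] $\norm{\cR_\tau f}{1}\leq C\norm{f}{\ghu}$ for every $f\in\ghu$.
\end{enumerate}
\end{proposition}

\begin{proof}
From \eqref{f: gradient} with $r=0$, and from $\cH_s=\cH_1\cH_{s-1}$ when $s>1$, we get
\begin{equation} \label{f: L1 gradient}
\norm{\nabla\cH_sf}{1}\leq C\max(1,s^{-1/2})\norm{f}{1}\qquad\forall s>0.
\end{equation}
Part (i) follows from this and \eqref{f: Bessel}, because $s^{-1/2}\,|\e^{-\tau s}-\e^{-\tau's}|\max(1,s^{-1/2})$ is integrable on $(0,\infty)$.

Since $\cR_\tau$ is continuous from $L^1(N)$ to distributions, it suffices to prove (ii) for an atom $a$, associated to a ball $B=B_r(z)$ with $r\leq1$. We have $\norm{\cR_\tau a}{2}=\norm{\cL^{1/2}\cL_\tau^{-1/2}a}{2}\leq\norm{a}{2}$, so $\int_{2B}|\cR_\tau a|\wrt\nu\leq C$ by Schwarz's inequality and \eqref{f: doubling}. Outside $2B$ we use the estimates
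$$
\int_{N\setminus2B}|\nabla\cH_sa|\wrt\nu\leq C
\begin{cases}
s^{-1/2}\,\e^{-cr^2/s}&\text{if }0<s\leq r^2,\\
r/s&\text{if }r^2<s\leq1,\\
1&\text{if }s>1.
\end{cases}
$$
The first and the third come from \eqref{f: gradient} and \eqref{f: L1 gradient}. The second case occurs only for standard atoms. For these, cancellation and \eqref{f: gradient}, integrated along a minimising geodesic from $z$ to $y$, give
$$
\norm{\cH_{s/2}a}{1}\leq\sup_{y\in B}\norm{h_{s/2}(\cdot,y)-h_{s/2}(\cdot,z)}{1}\leq C\,r\,s^{-1/2},
$$
and it remains to apply \eqref{f: L1 gradient} to $\nabla\cH_{s/2}(\cH_{s/2}a)$. The integral of the three bounds against $s^{-1/2}\e^{-\tau s}\wrt s$ is bounded independently of $r$. By \eqref{f: Bessel}, $\int_{N\setminus2B}|\cR_\tau a|\wrt\nu\leq C$.
\end{proof}

\begin{theorem} \label{t: main}
Let $N$ be a complete connected Riemannian manifold of dimension $n$ with $\Ric_N\geq-\kappa^2$, and let $\tau>0$. Then $\ghuR=\ghu$, and there is a constant $C$, depending only on $n$, $\kappa$ and $\tau$, such that
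$$
C^{-1}\norm{f}{\ghu}\leq\norm{f}{1}+\norm{\cR_\tau f}{1}\leq C\norm{f}{\ghu}
\qquad\forall f\in\ghu.
$$
\end{theorem}

\begin{proof}
Proposition~\ref{p: easy}~(ii) gives the inclusion $\ghu\subseteq\ghuR$ and the right hand inequality. For the converse we may assume that $\tau\geq2\kappa^2$, by Proposition~\ref{p: easy}~(i).

Suppose that $f\in\ghuR$, and let $u$ and $W$ be as in Theorem~\ref{t: maximal}. The function $\omega(t):=\cosh(\sqrt\tau\,t)$ solves the same equation as $u$. Hence the vector field
$$
X:=u\,\Nabla\omega-\omega\,\Nabla u
$$
has divergence $u\DDelta\omega-\omega\DDelta u=0$ on $N_+$. Its component along $\partial_t$ is
$$
\Theta(\cdot,t)=\omega'(t)\,u(\cdot,t)+\omega(t)\,\cP_t^\tau f,
$$
which tends to $f$ in $L^1(N)$ as $t\to0$, because $\omega(0)=1$ and $\omega'(0)=0$. Moreover $|X|\leq\e^{\sqrt\tau}\,W$ for $t\leq1$. By Theorems~\ref{t: maximal} and~\ref{t: flux}, $f$ belongs to $\ghu$ and
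$$
\norm{f}{\ghu}\leq C\norm{X^*}{1}\leq C\norm{W^*}{1}\leq C\norm{f}{\ghuR}. \qedhere
$$
\end{proof}

\begin{remark}
The proof in \cite{MVe} takes as given the theorem of \cite{MaMV}: when the injectivity radius is positive, an integrable function $f$ lies in $\ghu$ if and only if $\sup_{t\leq1}|\cP_tf|$ is integrable. A reader who grants the same result may skip Section~\ref{s: Atomic} and Lemma~\ref{l: Whitney}. Indeed, $|\cP_t^\tau f|\leq W(\cdot,t)$, and $k_t(s)\leq s^{-3/2}$ for $t\leq1$, so that
$$
\sup_{0<t\leq1}|\cP_tf|\leq W^*+\int_0^\infty s^{-3/2}\,(1-\e^{-\tau s})\,\cH_s|f|\wrt s.
$$
For $\tau\geq2\kappa^2$ and $f\in\ghuR$ the right hand side is integrable by Theorem~\ref{t: maximal}.
\end{remark}

\end{document}
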